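\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}

\title{Every non-constant convex potential creates\\ interior hot spots in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be any non-constant convex function on $\R^n$, $n\ge 3$. We construct a smooth convex domain in which the first non-trivial Neumann eigenfunction of $-\Delta+\nabla V\cdot\nabla$ attains its maximum only in the interior, and exceeds its boundary values by an arbitrarily large factor. In particular, the hot spots conjecture fails for convex sets in three-dimensional Gauss space, and for the Laplacian in $\R^3$ with any non-zero constant drift. Among positive log-concave densities on $\R^3$, only the constant one could still satisfy the conjecture. That case is left open.
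\end{abstract}

\setlength{\parskip}{.5em}

\section{Introduction}

Rauch's \emph{hot spots} conjecture~\cite{Rau} predicts that the first non-constant Neumann eigenfunction of a sufficiently simple domain has its extrema on the boundary. It is false for planar domains with holes~\cite{BW}. Convexity was proposed as the right hypothesis in all dimensions by Kawohl~\cite{Kaw}; see also~\cite{BB}.

In the plane, the conjecture was proved for convex sets with two axes of symmetry~\cite{JN} and for triangles~\cite{JM}, among other classes. A recent preprint~\cite{OAI} establishes it for all smooth simply connected domains, and~\cite{Ban} extends this to Lipschitz domains. In $\R^3$ there is a starlike counterexample~\cite{AB}. For convex sets, de Dios Pont~\cite{dDP} showed that the conjecture fails once the dimension exceeds some large, unspecified number.

The starting point of~\cite{dDP} is a \emph{log-concave} version of the conjecture, in which Lebesgue measure is replaced by $e^{-V}dx$ with $V$ convex. This raises the question of which log-concave measures satisfy the conjecture on their convex subsets, and in which dimensions. The first case to consider is the Gaussian one. It was studied by Hua and Sun~\cite{HS}, who proved the conjecture there for several classes of domains. We answer the question, in every dimension $n\ge3$, for every positive log-concave density on $\R^n$ except the constant one.

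\begin{definition}
Following~\cite{dDP}, a \emph{convex pair} in $\R^k$ is a pair $(\Omega,V)$, where $\Omega\subset\R^k$ is bounded, open and convex, and $V$ is convex on $\ol\Omega$. We also require $V$ to be Lipschitz. Let $\mu_{\Omega,V}$ be the probability measure on $\Omega$ with density proportional to $e^{-V}$, and let $\lambda_{\Omega,V}$ be the least non-zero Neumann eigenvalue of $-\Delta+\nabla V\cdot\nabla$. A \emph{first eigenfunction} is a non-zero $\phi\in H^1(\Omega)$ such that
\begin{equation}\label{eq:weak}
\int\nabla\phi\cdot\nabla\psi\,d\mu_{\Omega,V}=\lambda_{\Omega,V}\int\phi\,\psi\,d\mu_{\Omega,V}
\qquad\text{for all Lipschitz }\psi .
\end{equation}
The pair has a \emph{spectral gap} if $\lambda_{\Omega,V}$ is simple. For $A>1$, it has an \emph{$A$-hot spot} if it has a spectral gap and some first eigenfunction satisfies
\[
\max_{\partial\Omega}\phi\le A^{-1}\max_{\ol\Omega}\phi .
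\]
\end{definition}

First eigenfunctions are continuous on $\ol\Omega$ and have mean zero. Their maximum is therefore positive, and at an $A$-hot spot it is not attained on $\partial\Omega$.

\begin{theorem}[The conjecture fails for every non-constant convex potential]\label{thm:main}
Let $n\ge3$, and let $V:\R^n\to\R$ be convex and not constant. For every $A>1$ there is a bounded, smooth, strictly convex domain $\Omega\subset\R^n$ such that $(\Omega,V)$ has an $A$-hot spot.
\end{theorem}

Taking $V=|x|^2/2$ gives convex counterexamples for the Ornstein--Uhlenbeck operator in $\R^3$. Taking $V=\epsilon x_3$ gives convex counterexamples for Brownian motion in $\R^3$ under a uniform field, however weak. We stress that the potential is given in advance and only the convex set is ours to choose. This differs from constructions such as~\cite{Fre}, in which the coefficients of the operator are designed to produce the hot spot.

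The size of the failure also has no counterpart for the Laplacian. There, the ratio between the maximum and the boundary maximum is bounded by a universal constant~\cite{Ste}, and in $\R^3$ its supremum over all Lipschitz domains is $2.386\ldots$~\cite{dDPHT}. By Theorem~\ref{thm:main}, no such bound holds for any non-constant convex potential, even on convex sets.

The theorem does not decide the original conjecture for convex sets in $\R^3$. Our construction needs $V$ to vary by a large amount across $\Omega$, so the domains grow without bound as $\epsilon\to0$ in the example above. We also make no claim about the minimum of $\phi$, or about the Gaussian and linear potentials in the plane.

\subsection{Main ideas of the proof}

\textbf{Step 0: Reducing to a linear potential.} (Lemma~\ref{lem:linear}) Every non-constant convex function on $\R^n$ is almost linear on arbitrarily large balls, if lengths are measured in units of $1/|\nabla V|$. Hot spots survive small perturbations, so it is enough to treat $V=x_n$.

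\noindent\textbf{Step 1: Turning height into time.} (Theorem~\ref{thm:silo}) Consider a tall cylinder in $\R^{m+1}$, $m=n-1$, whose floor is a shallow copy of the graph of a convex function $W$. Apply a strong downward drift. On the floor, the first eigenfunction is close to the first eigenfunction $\phi$ for the potential $W$. Above the floor it is close to $h=e^{\lambda t}e^{t\Delta}\phi$, with $t$ proportional to the height.

This heat extension, and its use to produce hot spots, come from~\cite{dDP}. In that work the last time slice is the axis of a high-dimensional body of revolution, so it lies in the interior. For us it is the ceiling, which is part of the boundary. We therefore need $h$ to grow and then to \emph{decay}.

\noindent\textbf{Step 2: Making the positive set vanish in the interior.} (Proposition~\ref{prop:cube}) On a very large base, the factor $e^{\lambda t}$ dominates everything except the sign of $e^{t\Delta}\phi$. It then suffices that the set $\{e^{t\Delta}\phi>0\}$ first leaves the boundary and later disappears. We arrange this for data of the form $\pm e^{\lambda G}$, with $\lambda$ large and $G$ explicit. The sign of the heat flow is then decided by an elementary maximization problem.

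\noindent\textbf{Step 3: Realizing the initial data.} (Proposition~\ref{prop:tails}) We take $W$ to vanish on a narrow spherical sector and to grow steeply away from it. As in the wings of~\cite{dDP}, the eigenfunction of the sector is transported outwards along the gradient flow of $W$. Here it is also amplified by $e^{\lambda G}$, where $G$ is the travel time. A single crease in $W$ gives $G$ the shape required in Step~2.

\subsection*{Notation}
We write $e^{t\Delta}$ for the unweighted Neumann heat semigroup of the domain under consideration, and $a_+=\max(a,0)$. The standard facts about convex pairs that we use are stated in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{thm:main}}

This section deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:silo}, Proposition~\ref{prop:cube} and Proposition~\ref{prop:tails}. Those are proved in Sections~\ref{sec:silo}, \ref{sec:cube} and~\ref{sec:tails}.

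\subsection{From convex potentials to a constant drift}

\begin{lemma}[Convex functions are linear far away]\label{lem:linear}
Let $V:\R^n\to\R$ be convex and not constant. There are similarities $S_j$ of $\R^n$ such that $V(S_jy)-V(S_j0)\to y_n$ locally uniformly in $y$.
\end{lemma}

\begin{proof}
The function $F(r)=\max_{|x|\le r}V(x)$ is convex, non-decreasing and unbounded. For large arguments it has an inverse $R$, which is concave, increasing and unbounded. Let $R'$ be the right derivative of $R$. For each $j\ge2$ there are arbitrarily large $v$ with
\[
R'(v+j)\ge(1-1/j)\,R'(v-j),
\]
since otherwise $R'$ would decay geometrically and $R$ would be bounded. Choose such values $v_j\to\infty$, and set $r_j=R(v_j)$ and $\epsilon_j=R'(v_j)$. Then $r_j\to\infty$, the $\epsilon_j$ are bounded, and $(R(v_j+s)-r_j)/\epsilon_j\to s$ locally uniformly. Inverting,
\[
F(r_j+\epsilon_js)-v_j\to s\quad\text{locally uniformly in }s .
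\]
Pick $x_j$ with $|x_j|=r_j$ and $V(x_j)=v_j$, and an orthogonal map $O_j$ with $O_je_n=x_j/r_j$. Let $S_jy=x_j+\epsilon_jO_jy$ and $V_j=V\circ S_j-v_j$. On bounded sets $|S_jy|=r_j+\epsilon_j(y_n+o(1))$, and hence $V_j(y)\le y_n+o(1)$. Since $V_j$ is convex and $V_j(0)=0$, we also have $V_j(y)\ge-V_j(-y)\ge y_n-o(1)$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
Suppose that $(\Omega,V)$ has a $2A$-hot spot. Let $(\Omega_j,V_j)$ be convex pairs with $\Omega_j\subset\Omega$, $\Omega_j\to\Omega$ in the Hausdorff sense, and $\sup_{\Omega_j}|V_j-V|\to0$. Then $(\Omega_j,V_j)$ has an $A$-hot spot for infinitely many $j$.
\end{lemma}

\begin{proof}
The measures converge in total variation, so Lemma~\ref{lem:compact} applies. The constant $c$ there is non-zero, because $\max_{\ol\Omega}|\phi_j|=1$. Thus the pairs eventually have a spectral gap and, along a subsequence and after a choice of signs, $\phi_j\to c\phi$ uniformly on $\ol\Omega$ with $c>0$. Convexity gives $\partial\Omega_j\to\partial\Omega$ in the Hausdorff sense. Hence both $\max_{\ol\Omega_j}\phi_j$ and $\max_{\partial\Omega_j}\phi_j$ converge to the corresponding maxima of $c\phi$.
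\end{proof}

\subsection{From a constant drift to the heat flow}

\begin{definition}[Silo domain]
Let $(D,W)$ be a convex pair in $\R^m$ with $W\le0$, and let $b,T>0$. The \emph{silo} is the convex domain
\[
D^b=\{(x,z)\in D\times\R:\ W(x)/b<z<bT\}\subset\R^{m+1},
\]
which we equip with the linear potential $bz$. If $\phi$ is a first eigenfunction of $(D,W)$, its \emph{heat extension} is
\[
h(x,t)=e^{\lambda_{D,W}t}\,e^{t\Delta}\phi(x),\qquad(x,t)\in\ol D\times[0,T].
\]
\end{definition}

\begin{theorem}[Eigenfunctions on silo domains]\label{thm:silo}
Suppose that $(D,W)$ has a spectral gap, and let $h$ be as above. There are a sequence $b\to\infty$ and a constant $c>0$ such that the pairs $(D^b,bz)$ have a spectral gap, and have first eigenfunctions $u_b$ with
\[
\sup_{(x,z)\in\ol{D^b}}\big|u_b(x,z)-c\,h(x,z_+/b)\big|\to0 .
\]
\end{theorem}

The map $(x,z)\mapsto(x,z_+/b)$ sends $\ol{D^b}$ onto $\ol D\times[0,T]$, and it sends $\partial D^b$ into the full boundary $\partial(D\times(0,T))$. We thus look for a heat extension that is small on the bottom, the sides and the top of this cylinder.

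\subsection{A heat flow that dies out in the interior}\label{sec:setup}

Fix $m\ge2$, and write $x=(x_1,x')\in\R\times\R^{m-1}$. For $M>2$ consider the circular cone
\[
\cK=\{x:\ Mx_1\ge2|x|\}
\]
and its polar cone $\cK^\circ$, which has axis $-e_1$ and half-angle $\arcsin(2/M)$. For $\varrho>0$ let $C$ be the interior of the spherical sector $\cK^\circ\cap\{|x|\le\varrho\}$.

\begin{lemma}\label{lem:sector}
If $M$ is large enough, depending only on $m$, then $(C,0)$ has a spectral gap. It has a radial first eigenfunction $\phi_C$ that equals $1$ at the origin and $-\beta$ on the cap $\{|x|=\varrho\}$, where $\beta>0$ depends only on $m$.
\end{lemma}

\begin{proof}
Split a function on $C$ into its angular average and a remainder. The two parts are orthogonal in $L^2$ and for the Dirichlet form. The Rayleigh quotient of the remainder is at least $\nu/\varrho^2$, where $\nu$ is the first non-zero Neumann eigenvalue of the spherical cap $\cK^\circ\cap\mathbb S^{m-1}$. As $M\to\infty$ the cap shrinks and $\nu\to\infty$.

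The first non-constant radial eigenfunction is $|x|^{1-m/2}J_{m/2-1}(j|x|/\varrho)$, with eigenvalue $j^2/\varrho^2$, where $j$ is the first positive zero of $J_{m/2}$. It is positive at the origin. It is negative at $|x|=\varrho$ by the interlacing of Bessel zeros.
\end{proof}

We fix such an $M$. By varying $\varrho$, we can give $\lambda_{C,0}$ any positive value.

The large-scale shape of our potential will be $\max(|x|,\,Mx_1-1)$. It has a crease along
\[
\Gamma=\{x:\ |x|=Mx_1-1\}.
\]
Since $Mx_1-1-|x|$ increases in $x_1$ with slope at least $M-1$, the surface $\Gamma$ is a graph $x_1=g(|x'|)$, with $g>0$. Set
\begin{equation}\label{eq:G}
x^*=\big(\min(x_1,g(|x'|)),\,x'\big),\qquad G(x)=|x^*|+\frac{x_1-x_1^*}{M}.
\end{equation}
The downward gradient flow moves from $x$ to $x^*$ with velocity $-Me_1$, and from there to the origin with unit speed. It arrives at time $G(x)$. Finally, let
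\[
P=\{x:\ x^*\in\cK\},\qquad\Sigma=\{x:\ x^*\in\partial\cK\},\qquad
f=\begin{cases}1&\text{on }P,\\-\beta&\text{off }P,\end{cases}
\]
and let $Q=(-5,5)^m$. The sets $P$ and $\Sigma$ are closed, $P\setminus\Sigma$ is open, and $0\in\Sigma$. We check in Section~\ref{sec:cube} that $\Sigma$ has measure zero.

\begin{proposition}[Interior extinction]\label{prop:cube}
There are $0<s_1<s_2<1$ and $x_0\in Q$ such that, for all large $\lambda$, the function
\[
H(x,s)=e^{(s/\lambda)\Delta}\big(e^{\lambda G}f\big)(x),\qquad x\in\ol Q,
\]
satisfies $H(x_0,s_2)>0$ and is negative on $E=(\partial Q\times[s_1,1])\cup(\ol Q\times\{1\})$.
\end{proposition}

The next result says that $e^{\lambda G}f$ is a limit of rescaled first eigenfunctions.

\begin{proposition}[Tails]\label{prop:tails}
Let $\lambda=\lambda_{C,0}$, and for large $L$ define the convex function
\[
W_L(x)=L\max\big(\dist(x,C),\ Mx_1-L\big).
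\]
There are a sequence $L\to\infty$ and a constant $c>0$ such that the pairs $(LQ,W_L)$ have a spectral gap, their first eigenvalues $\lambda_L$ tend to $\lambda$, and they have first eigenfunctions with $\|\phi_L\|_\infty=1$ and
\[
\phi_L(Lx)\to c\,e^{\lambda G(x)}f(x)\qquad\text{for every }x\in Q\setminus\Sigma .
\]
\end{proposition}

\begin{corollary}\label{cor:base}
For every $A>1$ there are a convex pair $(D,W)$ in $\R^m$ with $W\le0$ and a spectral gap, a time $T>0$, and a heat extension $h$ such that
\[
\max_{\partial(D\times(0,T))}h\le A^{-1}\max_{\ol D\times[0,T]}h .
\]
\end{corollary}

\begin{proof}
Fix $\lambda$ as in Proposition~\ref{prop:cube}, and choose $\varrho$ so that $\lambda_{C,0}=\lambda$. Take $D=LQ$, $W=W_L-\max_{\ol D}W_L$ and $T=L^2/\lambda$, and let $h_L$ be the heat extension of $\phi_L$. By scaling,
\[
e^{-\lambda_LsT}\,h_L(Lx,sT)=e^{(s/\lambda)\Delta}\big[\phi_L(L\,\cdot)\big](x),
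\]
where the heat flow on the right is that of $Q$. Its kernel is bounded for $s\in[s_1,1]$, and $\phi_L(L\,\cdot)\to c\,e^{\lambda G}f$ in $L^1(Q)$ by dominated convergence. So the right-hand side tends to $cH(x,s)$, uniformly on $\ol Q\times[s_1,1]$.

For large $L$ it follows that $h_L<0$ on the top of the cylinder, and on its sides from time $s_1T$ on. Up to time $s_1T$ we have $|h_L|\le e^{\lambda_Ls_1T}$. On the other hand,
\[
h_L(Lx_0,s_2T)\ge\tfrac c2\,H(x_0,s_2)\,e^{\lambda_Ls_2T}.
\]
Since $\lambda_L(s_2-s_1)T\to\infty$, any sufficiently large $L$ in the sequence works.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:base} with $m=n-1$ and with $4A$ in place of $A$. The maximum of $h$ is positive, since $h(\cdot,0)$ takes positive values. By Theorem~\ref{thm:silo}, the pair $(D^b,bz)$ has a $2A$-hot spot for some $b$. Hot spots are preserved by similarities and by adding constants to the potential. Hence $(\Omega_0,y_n)$ has a $2A$-hot spot, where $\Omega_0=b\,D^b\subset\R^n$.

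Let $\Omega_j\subset\Omega_0$ be smooth, strictly convex domains converging to $\Omega_0$, and let $S_j$ be given by Lemma~\ref{lem:linear}. By Lemma~\ref{lem:stable}, the pair $(\Omega_j,V\circ S_j-V(S_j0))$ has an $A$-hot spot for some $j$. Take $\Omega=S_j\Omega_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:silo}}\label{sec:silo}

Write $\lambda=\lambda_{D,W}$ and $\mu=\mu_{D,W}$, and let $\lambda_b$ and $\mu_b$ be the first eigenvalue and the measure of $(D^b,bz)$. Let $u_b$ be any first eigenfunction with $\|u_b\|_\infty=1$, and put $v_b(x)=u_b(x,0)$. Constants in this section do not depend on $b$.

\subsection{The limit on the floor}

In the coordinates $(x,r)$ given by $z=(W(x)+r)/b$, the measure $\mu_b$ has density proportional to $e^{-W(x)}e^{-r}$ on $\{0<r<b^2T-W(x)\}$. In these coordinates it converges in total variation to $\mu\otimes e^{-r}dr$. Using $\phi(x)$, minus its mean, in the Rayleigh quotient gives $\limsup\lambda_b\le\lambda$. By~\eqref{eq:lip}, the functions $u_b$ are then uniformly Lipschitz. Pass to a subsequence along which $\lambda_b\to\lambda_\infty\le\lambda$ and $v_b\to v$ uniformly on $\ol D$.

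For fixed $r>0$, the functions $x\mapsto u_b(x,(W(x)+r)/b)$ are uniformly Lipschitz and also converge uniformly to $v$. Their gradients therefore converge weak-$*$ to $\nabla v$. These gradients differ by $O(1/b)$ from $(\nabla_xu_b)(x,(W(x)+r)/b)$. Test the equation for $u_b$ against a Lipschitz function $\psi(x)$, and use dominated convergence in $r$. This gives
\[
\int\nabla v\cdot\nabla\psi\,d\mu=\lambda_\infty\int v\,\psi\,d\mu,\qquad\int v\,d\mu=0 .
\]
Since $\lambda$ is simple, $v=c\phi$ for some $c\in\R$, and $\lambda_\infty=\lambda$ if $c\ne0$.

\subsection{The limit above the floor}

Start the diffusion of $(D^b,bz)$ at $(x,bt)$, with $0<t\le T$, and let $\sigma$ be the first time that its height is zero. Above height zero the silo is a product. So until time $\sigma$ the diffusion is $(Y_s,Z_s)$, where $Y$ is the diffusion of $(D,0)$ started at $x$, and
\[
Z_s=bt-bs+\sqrt2B_s-K_s .
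\]
Here $B$ is a one-dimensional Brownian motion independent of $Y$, and $K$ is the reflection term at the ceiling. Skorokhod's formula gives $0\le K_s\le\sqrt2\sup_{r\le s}B_r$.

The time $\sigma$ is at most the hitting time of zero by $bt-bs+\sqrt2B_s$. Hence $\E\sigma\le t$ and, for $0\le\theta\le b^2/4$,
\begin{equation}\label{eq:expmoment}
\E e^{\theta\sigma}\le\exp\Big(\tfrac{bt}2\big(b-\sqrt{b^2-4\theta}\big)\Big)\le e^{2\theta T}.
\end{equation}
Moreover $b(\sigma-t)=\sqrt2B_\sigma-K_\sigma$, so Doob's inequality gives $\E(\sigma-t)^2=O(b^{-2})$. As $\sigma$ is independent of $Y$, the bound~\eqref{eq:flow} for $(D,0)$ yields
\[
\E|Y_\sigma-Y_t|^2\le2m\,\E|\sigma-t|=O(b^{-1}).
\]
By~\eqref{eq:expmoment}, we may stop the martingale~\eqref{eq:mart} at $\sigma$. The estimates above, the uniform Lipschitz bound on $v_b$ and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:above}
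u_b(x,bt)=\E\big[e^{\lambda_b\sigma}v_b(Y_\sigma)\big]=e^{\lambda_bt}\,e^{t\Delta}v_b(x)+o(1),
\end{equation}
uniformly in $x\in\ol D$ and $t\in[0,T]$. The part of the silo below height zero has thickness $O(1/b)$, so there $u_b(x,z)=v_b(x)+o(1)$.

If $c=0$, these two estimates force $\|u_b\|_\infty\to0$, which is false. So $c\ne0$ and $\lambda_\infty=\lambda$. After changing signs we have $c>0$, and the two estimates give the convergence claimed in the theorem.

Finally, suppose that $\lambda_b$ were multiple for arbitrarily large $b$. For those $b$ we could choose $u_b$ with $\int v_b\,\phi\,d\mu=0$. This would give $c=0$, which we have just excluded. \qed

\section{Heat flow on a cube}\label{sec:cube}

This section proves Proposition~\ref{prop:cube}.

\subsection{The travel time}

Write $\rho=|x'|$, and let $r(\rho)=\sqrt{g(\rho)^2+\rho^2}=Mg(\rho)-1$ be the distance to the origin along $\Gamma$. Put $\kappa=1/(M^2-1)$. Differentiating the two expressions for $r$ gives
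\[
g'=\frac{\rho}{Mr-g}=\frac{M\rho}{(M^2-1)r-1}.
\]
Thus $g$ and $r$ are strictly increasing, and $r\ge r(0)=1/(M-1)\ge2\kappa$. From~\eqref{eq:G},
\begin{equation}\label{eq:slope}
\partial_\rho G=
\begin{cases}
\dfrac{\rho}{|x|}&\text{if }x_1<g(\rho),\\[1.2em]
\Big(M-\dfrac1M\Big)g'(\rho)=\dfrac{\rho}{r(\rho)-\kappa}&\text{if }x_1>g(\rho).
\end{cases}
\end{equation}
The shift by $\kappa$ in the second line is what makes the positive set leave the boundary before it disappears. We need three more facts.

\begin{enumerate}
\item[(i)] \emph{$G$ is $3$-Lipschitz.} It is continuous, and it equals $|x|$ where $x_1\le g(\rho)$. Elsewhere $\partial_1G=1/M$ and $0\le\partial_\rho G\le2$.
\item[(ii)] \emph{$G(x)\le|x|$.} The two sides agree on $\Gamma$. For $x_1>g(\rho)$ we have $\partial_1|x|\ge g/r>1/M=\partial_1G$.
\item[(iii)] \emph{If $x\in P$ then $|x^*|\le1$.} Indeed $|x^*|\ge Mx_1^*-1\ge2|x^*|-1$.
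\end{enumerate}

A point of $\Gamma$ satisfies $Mx_1=r+1$. It therefore lies in the interior of $\cK$ if $r<1$, and on $\partial\cK$ exactly when $r=1$. In particular, $\Sigma$ is contained in the union of $\partial\cK$ and the cylinder $\{r(\rho)=1\}$, so it has measure zero.

\subsection{Where the heat comes from}

For $x\in\ol Q$ and $s>0$, define
\[
\Phi_{x,s}(y)=G(y)-\frac{|x-y|^2}{4s},\qquad y\in\ol Q .
\]

\begin{lemma}\label{lem:negative}
Suppose that $2s>1-\kappa$ and that $\Phi_{x,s}$ has a maximizer $y\in P$. Then $2s\le1$ and $|x|\le4$.
\end{lemma}

\begin{proof}
Write $y=(y_1,\rho\omega)$, where $\omega\in\R^{m-1}$ is a unit vector and $\rho\le1$ by (iii). We may assume that $x'\cdot\omega\ge0$. If $\rho=0$ this is a choice of $\omega$. If $\rho>0$ it is forced, since otherwise replacing $\omega$ by $-\omega$ would increase $\Phi_{x,s}$.

For $a$ slightly larger than $\rho$, the point $y(a)=(y_1,a\omega)$ lies in $\ol Q$, and
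\begin{equation}\label{eq:outward}
\frac{d}{da}\Phi_{x,s}(y(a))\ge\partial_\rho G(y(a))-\frac a{2s}.
\end{equation}
Suppose that $y_1>g(\rho)$. Then $r(\rho)=|y^*|\le1$, so $r(a)-\kappa<2s$ for $a$ close to $\rho$. By~\eqref{eq:slope}, the right-hand side of~\eqref{eq:outward} is positive. This contradicts maximality.

Hence $y_1\le g(\rho)$ and $|y|=|y^*|\le1$. Since $g$ is strictly increasing, the first line of~\eqref{eq:slope} applies at $y(a)$. If $2s>1$, then $|y(a)|<2s$ for $a$ close to $\rho$, and~\eqref{eq:outward} again contradicts maximality. So $2s\le1$.

Finally, $y$ is an interior maximizer and $G$ is $3$-Lipschitz. Therefore $|x-y|\le3\cdot2s\le3$, and $|x|\le4$.
\end{proof}

Fix $s_1$ and $s_2$ with
\[
1-\kappa<2s_1<2s_2<1 .
\]
By Lemma~\ref{lem:negative}, no maximizer of $\Phi_{x,s}$ lies in $P$ when $(x,s)\in E$.

\begin{lemma}\label{lem:positive}
There is $x_0\in Q$ such that $\Phi_{x_0,s_2}$ has a unique maximizer, and this maximizer lies in $P\setminus\Sigma$.
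\end{lemma}

\begin{proof}
Choose $y_0\in\Gamma$ with $2s_2<|y_0|<1$. Then $y_0\in P\setminus\Sigma$ and $G(y_0)=|y_0|$. Let $x_0=(1-2s_2/|y_0|)\,y_0\ne0$. By (ii),
\[
\Phi_{x_0,s_2}(y)\le|x_0|+|y-x_0|-\frac{|y-x_0|^2}{4s_2}\le|x_0|+s_2 .
\]
Equality requires $y-x_0$ to be a positive multiple of $x_0$ of length $2s_2$, that is, $y=y_0$. At $y_0$ equality does hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
The Neumann heat kernel $p_t$ of $Q$ is a sum of Gaussians centered at the reflected images of $y$. In each coordinate, no image is closer to $x$ than $y$ is. It follows that, for $t\le1$ and $x,y\in\ol Q$,
\[
e^{-|x-y|^2/4t}\le(4\pi t)^{m/2}p_t(x,y)\le C_m\,e^{-|x-y|^2/4t}.
\]
Taking $t=s/\lambda$ with $\lambda\ge1$, we get
\begin{equation}\label{eq:laplace}
(4\pi t)^{m/2}H(x,s)\le C_m\int_{Q\cap P}e^{\lambda\Phi_{x,s}}\,dy-\beta\int_{Q\setminus P}e^{\lambda\Phi_{x,s}}\,dy .
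\end{equation}
The difference $\max_{\ol Q}\Phi_{x,s}-\max_{\ol Q\cap P}\Phi_{x,s}$ is continuous in $(x,s)$ and positive on the compact set $E$. So it is at least some $2\delta>0$ there. The functions $\Phi_{x,s}$ are uniformly Lipschitz for $(x,s)\in E$. Hence the set $\{\Phi_{x,s}>\max\Phi_{x,s}-\delta\}$, which is disjoint from $P$, has measure at least some $\eta>0$. The right-hand side of~\eqref{eq:laplace} is therefore at most
\[
e^{\lambda\max\Phi_{x,s}}\big(C_m|Q|\,e^{-2\lambda\delta}-\beta\eta\,e^{-\lambda\delta}\big),
\]
which is negative on all of $E$ once $\lambda$ is large.

At $(x_0,s_2)$ the same argument applies with the signs exchanged. By Lemma~\ref{lem:positive}, the maximum of $\Phi_{x_0,s_2}$ is not attained on the compact set $\ol Q\setminus(P\setminus\Sigma)$, which contains all points of $\ol Q$ where $f<0$. So $H(x_0,s_2)>0$ for large $\lambda$.
\end{proof}

\section{Tails}\label{sec:tails}

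This section proves Proposition~\ref{prop:tails}. The sector $C$ is fixed, and $\pi_C$ denotes the nearest point projection onto $\ol C$.

We have $W_L=0$ on $C$ and $W_L\ge L\dist(\cdot,C)$ everywhere. Hence $\mu_{LQ,W_L}\to\mu_{C,0}$ in total variation. Let $\phi_L$ be any first eigenfunctions with $\|\phi_L\|_\infty=1$. By Lemma~\ref{lem:compact} and~\eqref{eq:lip}, the eigenvalues $\lambda_L$ are bounded and the $\phi_L$ are uniformly Lipschitz. Along a subsequence,
\begin{equation}\label{eq:core}
\phi_L\to c\,\phi_C\quad\text{uniformly on }\ol C,
\end{equation}
for some $c\in\R$. We will express $\phi_L$ everywhere in terms of its values on $\ol C$.

\subsection{The gradient flow}

Let $x\in\ol Q$, and let $\xi_t$ be the gradient flow of $W_L$ started at $Lx$. As long as the second term in the definition of $W_L$ is the larger one, the flow has velocity $-LMe_1$. Let $y$ be the point at which this stage ends, with $y=Lx$ if it does not occur.

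From $y$, the flow travels at speed $L$ along the segment to $\pi_Cy$, and then stops. Indeed, on that segment the function $\dist(\xi,C)-(M\xi_1-L)$ is affine, non-negative at $y$ and positive at $\pi_Cy$. So the distance term stays active. The whole trajectory lies in $L\ol Q$.

Let $t_L(x)$ be the arrival time at $\ol C$. Since $\big|\dist(\xi,C)-|\xi|\big|\le\varrho$, we have, uniformly in $x\in\ol Q$,
\begin{equation}\label{eq:arrival}
y/L\to x^*,\qquad t_L(x)\to G(x).
\end{equation}
Also, for large $L$, the first stage does not occur for points within distance $2\sqrt L$ of $C$.

\subsection{Transporting the eigenfunction}

Let $X_t$ be the diffusion of $(LQ,W_L)$. Suppose first that it starts at a point $w$ with $\dist(w,C)\le2\sqrt L$. At time $t=2/\sqrt L$ the gradient flow from $w$ is at rest at $\pi_Cw$. By~\eqref{eq:mart}, \eqref{eq:flow} and the Lipschitz bound,
\begin{equation}\label{eq:near}
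\phi_L(w)=e^{\lambda_Lt}\,\E\phi_L(X_t)=\phi_L(\pi_Cw)+O(L^{-1/4}).
\end{equation}

Now start the diffusion at $Lx$, and let $t_0=(t_L(x)-L^{-1/2})_+$. Then $\dist(\xi_{t_0},C)\le\sqrt L$. The times $t_0$ are bounded, so~\eqref{eq:flow} gives $|X_{t_0}-\xi_{t_0}|\le L^{1/4}$ with probability $1-O(L^{-1/2})$. Apply~\eqref{eq:mart} at time $t_0$, then~\eqref{eq:near} with $w=X_{t_0}$, and then~\eqref{eq:core}. The result is
\begin{equation}\label{eq:far}
\phi_L(Lx)=c\,e^{\lambda_Lt_0}\,\E\,\phi_C(\pi_CX_{t_0})+o(1),\qquad\text{uniformly in }x\in\ol Q .
\end{equation}
Since $\|\phi_L\|_\infty=1$, this rules out $c=0$, whatever the choice of eigenfunctions and subsequence. By Lemma~\ref{lem:compact}, the pairs have a spectral gap for large $L$, and $\lambda_L\to\lambda$. After changing signs, $c>0$.

It remains to evaluate~\eqref{eq:far} for $x\in Q\setminus\Sigma$. Here $x^*\ne0$, so $G(x)>0$, and for large $L$,
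\[
\xi_{t_0}=\pi_Cy+\sqrt L\,\frac{y-\pi_Cy}{|y-\pi_Cy|}.
\]
By~\eqref{eq:arrival}, $X_{t_0}/\sqrt L\to x^*/|x^*|$ in probability. There are two cases.

If $x\in P$, then $x^*$ lies in the interior of $\cK$. The cone $\cK$ is the normal cone of $\ol C$ at the origin. So $\pi_CX_{t_0}=0$ with probability tending to one, and on that event $\phi_C(\pi_CX_{t_0})=1$.

If $x\notin P$, then $x^*\notin\cK$, so the projection of $x^*$ onto $\cK^\circ$ is non-zero. With probability tending to one, the projection of $X_{t_0}$ onto $\cK^\circ$ then has length greater than $\varrho$. The map $\pi_C$ is that projection followed by radial truncation at length $\varrho$. So on that event $\pi_CX_{t_0}$ lies on the cap, and $\phi_C(\pi_CX_{t_0})=-\beta$.

In both cases $\E\,\phi_C(\pi_CX_{t_0})\to f(x)$. Since $\lambda_Lt_0\to\lambda G(x)$, the proposition follows from~\eqref{eq:far}. \qed

\appendix
\section{Standard facts about convex pairs}\label{app}

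Let $(\Omega,V)$ be a convex pair in $\R^k$, and extend $V$ by $+\infty$ outside $\ol\Omega$.

\subsection{The diffusion}

For each starting point in $\ol\Omega$, the inclusion
\[
dX_t\in-\partial V(X_t)\,dt+\sqrt2\,dB_t
\]
has a unique strong solution~\cite{Cep}, which we call the \emph{diffusion} of the pair. It is normally reflected at $\partial\Omega$. Its semigroup $P_t$ is the one associated with the form $\int|\nabla u|^2\,d\mu_{\Omega,V}$ on $H^1(\Omega)$; see~\cite{ASZ}.

A convex pair is an $\mathrm{RCD}(0,\infty)$ space. Therefore $\operatorname{Lip}(P_tu)\le\|u\|_\infty/\sqrt{2t}$ for bounded $u$~\cite[Section~6]{AGS}. An eigenfunction $\phi$ with eigenvalue $\lambda>0$ is bounded, by Moser iteration, and satisfies $\phi=e^{\lambda t}P_t\phi$. Taking $t=1/(2\lambda)$ gives
\begin{equation}\label{eq:lip}
\operatorname{Lip}(\phi)\le\sqrt{e\lambda}\,\|\phi\|_\infty .
\end{equation}
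By the Markov property,
\begin{equation}\label{eq:mart}
e^{\lambda t}\phi(X_t)\quad\text{is a martingale.}
\end{equation}
Let $\xi_t$ solve $\dot\xi_t\in-\partial V(\xi_t)$ with $\xi_0=X_0$. Apply It\^o's formula to $|X_t-\xi_t|^2$. The terms containing $\partial V$ have non-positive total, by monotonicity, and so
\begin{equation}\label{eq:flow}
\E|X_t-\xi_t|^2\le2kt .
\end{equation}

\subsection{Compactness of first eigenfunctions}

\begin{lemma}\label{lem:compact}
Let $(\Omega,V)$ have a spectral gap, with measure $\mu$, first eigenvalue $\lambda$ and first eigenfunction $\phi$. Let $(\Omega_j,V_j)$ be convex pairs in the same space, whose measures $\mu_j$ converge to $\mu$ in total variation. Let $\phi_j$ be first eigenfunctions, with eigenvalues $\lambda_j$ and $\|\phi_j\|_\infty=1$. Extend them to $\R^k$ without increasing the sup norm or the Lipschitz constant. Then:
\begin{enumerate}
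\item $\limsup\lambda_j\le\lambda$.
\item Along a subsequence, $\phi_j\to c\phi$ uniformly on $\ol\Omega$ for some $c\in\R$. If $c\ne0$, then $\lambda_j\to\lambda$ along that subsequence.
\item If $c=0$ occurs for no choice of the $\phi_j$ and of the subsequence, then $(\Omega_j,V_j)$ has a spectral gap for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\phi$ to a bounded Lipschitz function on $\R^k$. Its variance and its energy with respect to $\mu_j$ converge to those with respect to $\mu$. This proves the first claim.

By~\eqref{eq:lip}, the $\phi_j$ are uniformly Lipschitz. Along a subsequence, $\lambda_j\to\lambda_\infty\le\lambda$, $\phi_j\to v$ uniformly on $\ol\Omega$, and $\nabla\phi_j\to\nabla v$ weak-$*$. Test the equation~\eqref{eq:weak} for $\phi_j$ against a bounded Lipschitz $\psi$. The integrands are uniformly bounded, so replacing $\mu_j$ by $\mu$ costs $o(1)$. The same is true in the identity $\int\phi_j\,d\mu_j=0$. In the limit, $v$ has mean zero and solves the eigenvalue equation of $(\Omega,V)$ with eigenvalue $\lambda_\infty$. Hence either $v=0$, or $\lambda_\infty=\lambda$ and $v$ is a multiple of $\phi$.

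If $\lambda_j$ is multiple for infinitely many $j$, then for those $j$ we can choose $\phi_j$ with $\int\phi_j\phi\,d\mu_j=0$. This gives $c=0$, which proves the third claim.
\end{proof}

\end{document}
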